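\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\Coh}{\mathit{Coh}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\title[Characteristic classes of external products]{Equivariant characteristic classes of external products via Hilbert polynomials}
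\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Maxim--Sch\"urmann generating series formula for equivariant Todd, Chern and Hirzebruch classes of external products of singular complex quasi-projective varieties. It includes a new proof of the localization formula on which the result rests. On projective space this formula is read off from the Hilbert polynomial, and a Galois cover then carries it to every variety.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper, we reprove the main theorem of Maxim and Sch\"urmann \cite{MS}, for all of their coefficients. The argument uses the formal properties of the class transformations to reduce the theorem to one identity of linear algebra.

\subsection{Equivariant characteristic classes}\label{setup}
Varieties are complex and quasi-projective, and may be singular or reducible. We write $H_*(X)$ for even degree Borel--Moore homology with coefficients in $\bC[y^{\pm1}]$. Let a finite group $G$ act on $X$, and let $X^g$ be the fixed locus of $g\in G$. An equivariant coefficient $\cF$ on $X$ has a class $cl_*(\cF;g)\in H_*(X^g)$ in each of the following settings:
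\begin{enumerate}
\item $\cF$ is a bounded complex of coherent sheaves, and $cl_*=td_*$ is the Lefschetz--Riemann--Roch transformation \cite{BFQ,Mo};
\item $\cF$ is a bounded constructible complex, and $cl_*=c_*$ is the localized Chern class;
\item $\cF$ is a bounded complex of mixed Hodge modules, and $cl_*=T_{-y*}$ is the un-normalized Atiyah--Singer class \cite{CMSS};
\item $\cF$ is a morphism $Y\to X$, and $cl_*=T_{-y*}$ is the motivic version of that class.
\end{enumerate}
The last three are defined in Section \ref{classes}. For $g=id$ one gets the usual Todd, Chern and Hirzebruch classes $cl_*(\cF)$ of \cite{BFM,MP,BSY}. All four transformations are invariant under conjugation, are unchanged when $G$ is replaced by a subgroup containing $g$, and respect cross-products:
\begin{equation}\label{cross}
cl_*(\cF\boxtimes\cF';(g,g'))=cl_*(\cF;g)\boxtimes cl_*(\cF';g').
\end{equation}
For these general facts see \cite{BFQ,Mo,CMSS}, and \cite{Kw} for products of Chern classes. Together, the classes $cl_*(\cF;g)$ form an element of the \emph{delocalized equivariant homology},
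$$cl^G_*(\cF):=\big(cl_*(\cF;g)\big)_{g\in G}\ \in\ H^G_*(X):=\Big(\bigoplus_{g\in G}H_*(X^g)\Big)^G .$$

\subsection{The generating series formula}
Fix a variety $Z$, and let the symmetric group $\Sigma_n$ permute the factors of $Z^n$. The formula is stated in the commutative algebra
$$\bH^\Sigma_*(Z):=\prod_{n\ge0}H^{\Sigma_n}_*(Z^n)\cdot t^n,\qquad
a\odot b:=\sum_{h\in\Sigma_{n+m}/(\Sigma_n\times\Sigma_m)}h_*(a\boxtimes b),$$
where $a\in H_*^{\Sigma_n}(Z^n)$ and $b\in H_*^{\Sigma_m}(Z^m)$. The fixed locus of an $r$-cycle $\sigma_r\in\Sigma_r$ is the diagonal of $Z^r$, which we identify with $Z$. Two operators are needed.
\begin{enumerate}
\item[(a)] The \emph{creation operator} $\mathfrak a_r:H_*(Z)\to H^{\Sigma_r}_*(Z^r)$ sends $b$ to the element with component $r\cdot b$ at every $r$-cycle and $0$ at all other permutations.
\item[(b)] The \emph{homological Adams operation} $\Psi_r$ multiplies $H^{BM}_{2i}(Z)$ by $r^{-i}$ and replaces $y$ by $y^r$. In the Chern class setting one takes $\Psi_r=id$ instead.
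\end{enumerate}

\begin{thm}[Maxim--Sch\"urmann \cite{MS}]\label{main}
Let $\cF$ be a coefficient on $Z$ in any of the settings {\rm(1)--(4)}. Then, in $\bH^\Sigma_*(Z)$,
\begin{equation}\label{series}
\sum_{n\ge0}cl^{\Sigma_n}_*(\cF^{\boxtimes n})\cdot t^n
=\exp\Big(\sum_{r\ge1}\mathfrak a_r\big(\Psi_r\,cl_*(\cF)\big)\cdot\frac{t^r}{r}\Big).
\end{equation}
The identity components satisfy $\sum_{n\ge 0} cl_*(\cF^{\boxtimes n};id)\cdot t^n=\exp(t\cdot cl_*(\cF))$.
\end{thm}

The right-hand side of (\ref{series}) has coefficients in $\bQ$ in settings (1) and (2), in $\bQ[y^{\pm1}]$ in (3), and in $\bQ[y]$ in (4). So the formula holds over these smaller rings, as in \cite{MS}.

\subsection{Earlier work and method of proof}
The geometric content of Theorem \ref{main} is its component at a long cycle, the \emph{localization formula}
\begin{equation}\label{loc}
cl_*(\cF^{\boxtimes r};\sigma_r)=\Psi_r\,cl_*(\cF).
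\end{equation}
In \cite{MS} this is quoted from Cappell, Maxim, Sch\"urmann, Shaneson and Yokura \cite[Lemmas 3.3, 3.6, 3.10]{CMSSY}. Their proof for Todd and Hirzebruch classes extends that of Moonen \cite{Mo}; see also the survey \cite{MS2}. One embeds $Z$ in a manifold and chooses a locally free resolution. The cyclic trace on its tensor power is identified with an Adams operation in $K$-theory with supports. This is then transported to homology, taking the normal bundle of the diagonal into account, as in the singular Adams--Riemann--Roch theorem.

We replace these steps by the observation that, for a finite-dimensional vector space $E$,
\begin{equation}\label{trace}
\tr(\sigma_r\mid E^{\otimes r})=\dim E .
\end{equation}
Indeed, $\sigma_r$ permutes the basis tensors $e_{i_1}\otimes\dots\otimes e_{i_r}$ and fixes only the $e_i^{\otimes r}$. For a coherent sheaf $\cF$ on $\bP^d$ we apply (\ref{trace}) to $E=H^0(\cF(m))$. Since $\cO(m)^{\boxtimes r}$ restricts to $\cO(rm)$ on the diagonal, comparing coefficients of $m^i$ gives (\ref{loc}) and explains the factor $r^{-i}$. The case of an arbitrary variety follows by functoriality for finite maps and open inclusions. An extra grading, carried through the same argument, gives the Hirzebruch case, and its special case $Z=pt$ gives the Chern case.

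We take as given the class transformations with their formal properties, and the external products of mixed Hodge modules \cite{MSS}, as do \cite{CMSSY,MS}. Beyond these foundations, the proof uses no $K$-theory with supports, $K$-theoretic Adams operations, locally free resolutions, normal bundle computations or resolution of singularities.

Several ingredients are old. The use of cyclic permutations to get additive operations from tensor powers is due to Atiyah \cite{At}, and Nori \cite{N} and K\"ock \cite{Ko} combined it with the K\"unneth formula to prove Riemann--Roch theorems. The descent to $\bP^d$ through a Galois cover is borrowed from the uniqueness proof for the singular Todd class \cite{BFM,Fu1}. The reductions in Section \ref{classes}, to stalks and to graded de Rham complexes, are those of \cite{CMSSY,MSS}. Decomposition into cycles goes back in this subject to Zagier \cite{Za} and Moonen \cite{Mo}. Reductions by functoriality occur in \cite[Sect.~2]{CMSSY} for motivic classes, and in Aligholi's analogue of (\ref{loc}) in analytic $K$-homology \cite{Al}; both lead to arbitrary manifolds, where they rely on a fixed point computation. Our contribution is the proof of (\ref{loc}) in Section \ref{todd}, which needs no such computation.

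\section{Generating series in delocalized homology}\label{comb}

In this section, we compute the components of an exponential in $\bH^\Sigma_*(Z)$. The result is a form of the abstract formula of \cite[Sect.~3]{MS}, and we prove it by the usual count behind the exponential formula \cite[Sect.~5.1]{St}.

For $\sigma\in\Sigma_n$, the fixed locus $(Z^n)^\sigma$ is a product of copies of $Z$, one for each cycle $c$ of $\sigma$. Write $|c|$ for the length of $c$. Our classes have even degree, so their cross-product over the cycles does not depend on an ordering.

\begin{lem}\label{exp}
Let $b_1,b_2,\ldots\in H_*(Z)$ and $u=\sum_{r\ge1}\mathfrak a_r(b_r)\,t^r/r$. The component of $\exp(u)$ at $\sigma\in\Sigma_n$ is $\boxtimes_c\,b_{|c|}$, where $c$ runs over the cycles of $\sigma$.
\end{lem}

\begin{proof}
Cosets of $\Sigma_{r_1}\times\dots\times\Sigma_{r_k}$ in $\Sigma_n$ correspond to ordered partitions of $\{1,\dots,n\}$ into blocks of sizes $r_1,\dots,r_k$. So the coefficient of $t^n$ in $u^{\odot k}$ is a sum over all ordered partitions into $k$ nonempty blocks. Now $\mathfrak a_r(b_r)/r$ equals $b_r$ at each $r$-cycle and vanishes elsewhere. Hence a partition contributes $\boxtimes_c\,b_{|c|}$ at $\sigma$ if its blocks are the orbits of $\sigma$, and $0$ otherwise. There are $k!$ such partitions if $\sigma$ has exactly $k$ cycles, and none if not.
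\end{proof}

\section{Todd classes of external products}\label{todd}

In this section, we prove the localization formula for graded complexes of coherent sheaves.

\subsection{The Lefschetz--Riemann--Roch transformation}
We use three standard properties of the homomorphism $td_*(-;g):K_0(\Coh^G(X))\to H^{BM}_{ev}(X^g;\bC)$; see \cite{BFQ,Mo} and the account in \cite{CMSS}.
\begin{enumerate}
\item[(T1)] It commutes with proper equivariant pushforward, and on a point it is the trace of $g$. In particular, $\deg td_*(\cF;g)=\sum_i(-1)^i\tr(g\mid H^i(X;\cF))$ for projective $X$.
\item[(T2)] It commutes with restriction to invariant open subsets.
\item[(T3)] If $\cL$ is an equivariant line bundle and $g$ acts trivially on $\cL|_{X^g}$, then
$$td_*(\cL\otimes\cF;g)=e^{c_1(\cL|_{X^g})}\cap td_*(\cF;g).$$
\end{enumerate}

\begin{df}
A \emph{graded complex} on $Z$ is a finite direct sum $A=\bigoplus_{p\in\bZ}A_p$ of bounded complexes of coherent sheaves. Morphisms preserve the \emph{grade} $p$. We give $A^{\boxtimes r}$ the total grade and the permutation action of $\Sigma_r$, with Koszul signs coming from the cohomological degree only. Set
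$$\tau_r(A):=\sum_{q\in\bZ} td_*\big((A^{\boxtimes r})_q;\sigma_r\big)\cdot y^q\ \in H_*(Z).$$
In particular, $\tau_1(A)=\sum_p td_*(A_p)\cdot y^p$.
\end{df}

\subsection{Functoriality and additivity}
Over a product of affine open sets, $\boxtimes$ is the tensor product over $\bC$ of the modules of sections. It is therefore exact, and it commutes with finite pushforward, compatibly with permutations of the factors.

\begin{lem}\label{formal}
For every $r\ge1$, the class $\tau_r$
\begin{enumerate}
\item[(a)] is invariant under quasi-isomorphisms, and commutes with finite pushforward and with open restriction;
\item[(b)] is additive on short exact sequences of graded complexes.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from the preceding remark, (T1) and (T2), because the $r$-th power $f^r$ of a map $f$ restricts to $f$ on the diagonals.

For (b), let $0\to A'\to A\to A''\to0$ be exact. The filtration $A'\subset A$ induces a finite $\Sigma_r$-stable filtration of $A^{\boxtimes r}$ whose associated graded is $(A'\oplus A'')^{\boxtimes r}$. Thus $\tau_r(A)=\tau_r(A'\oplus A'')$. Let $B$ be the graded complex on $Z\sqcup Z$ equal to $A'$ on the first copy and to $A''$ on the second. By open restriction, $\tau_r(B)=(\tau_r(A'),\tau_r(A''))$. Pushing forward along the finite map $Z\sqcup Z\to Z$ gives $\tau_r(A'\oplus A'')=\tau_r(A')+\tau_r(A'')$.
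\end{proof}

\subsection{Localization}

\begin{prop}\label{key}
For every graded complex $A$ on a variety $Z$, one has $\tau_r(A)=\Psi_r\tau_1(A)$.
\end{prop}

\begin{proof}
Put $\delta:=\tau_r-\Psi_r\tau_1$. Pushforward and open restriction preserve homological degrees, so $\delta$ has all the properties in Lemma \ref{formal}. We show that $\delta=0$.

\smallskip
\noindent\emph{Step 1: Reduction to sheaves on projective varieties.}
By additivity we may assume that $A$ is a single sheaf $\cF$, placed in one cohomological degree and one grade $p$. For any $B$, the exact sequence $0\to B\to\operatorname{Cone}(id_B)\to B[1]\to0$ has an acyclic middle term, so $\delta(B[1])=-\delta(B)$. Moving a sheaf from grade $0$ to grade $p$ multiplies both $\tau_r$ and $\Psi_r\tau_1$ by $y^{rp}$. We may therefore place $\cF$ in degree $0$ and grade $0$. Finally, $\cF$ extends to a coherent sheaf on a projective closure of $Z$, so by open restriction we may assume that $Z$ is projective.

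\smallskip
\noindent\emph{Step 2: Projective space.}
Let $Z=\bP^d$ and $h=c_1(\cO(1))$. We have $\cF(m)^{\boxtimes r}=\cO(m)^{\boxtimes r}\otimes\cF^{\boxtimes r}$. The first factor restricts to $\cO(rm)$ on the diagonal. There $\sigma_r$ acts trivially on it, as it does on the $r$-th tensor power of any line. For $m\gg0$ the sheaf $\cF(m)$ has no higher cohomology. By the K\"unneth formula, the cohomology of $\cF(m)^{\boxtimes r}$ is then $H^0(\cF(m))^{\otimes r}$, in degree $0$ and with the permutation action. So (T3), (T1) and (\ref{trace}) give
$$\sum_{i=0}^d\frac{(rm)^i}{i!}\,\langle h^i,\tau_r(\cF)\rangle
=\deg\tau_r(\cF(m))
=\tr\big(\sigma_r\mid H^0(\cF(m))^{\otimes r}\big)
=\dim H^0(\cF(m)).$$
The right-hand side does not depend on $r$. Comparing the coefficient of $m^i$ with that for $r=1$, we get
$$r^i\,\langle h^i,\tau_r(\cF)\rangle=\langle h^i,\tau_1(\cF)\rangle\qquad(0\le i\le d).$$
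The $h^i$ form a basis of $H^*(\bP^d)$. Hence $\delta(\cF)=0$ for every coherent sheaf $\cF$ on $\bP^d$.

\smallskip
\noindent\emph{Step 3: Galois covers.}
In $K_0(\Coh(Z))$, the class of a sheaf is the sum of the classes $[\cO_V]$ of the top-dimensional components $V$ of its support, counted with their generic lengths, plus a combination of classes $[\cO_{V'}]$ of integral subvarieties of smaller dimension \cite[Ex.~15.1.5]{Fu2}. Since closed embeddings are finite, it suffices to prove that $\delta(\cO_V)=0$ in $H_*(V)$ for every integral projective variety $V$. We use induction on $d=\dim V$.

Choose a finite surjection $V\to\bP^d$. Let $W$ be the normalization of $V$ in a Galois closure of the extension $\bC(V)/\bC(\bP^d)$, and let $\Gamma$ be the Galois group over $\bC(\bP^d)$. We obtain finite surjections $f:W\to V$ and $\pi:W\to\bP^d$. The variety $W$ is also the normalization of $\bP^d$ in this field, so $\Gamma$ acts on $W$, and $W/\Gamma=\bP^d$ because $\bP^d$ is normal. By the transfer isomorphism for finite quotients \cite[Ch.~III]{Br},
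$$\pi_*:H_*(W)^\Gamma\xrightarrow{\ \sim\ }H_*(\bP^d).$$
The class $\delta(\cO_W)$ is $\Gamma$-invariant, since each $\gamma\in\Gamma$ is a finite map with $\gamma_*\cO_W\simeq\cO_W$. By Step 2, $\pi_*\delta(\cO_W)=\delta(\pi_*\cO_W)=0$. Hence $\delta(\cO_W)=0$. The sheaf $f_*\cO_W$ has generic rank $\deg f$ on $V$, so the induction hypothesis (vacuous for $d=0$) gives
$$\deg f\cdot\delta(\cO_V)=\delta(f_*\cO_W)=f_*\delta(\cO_W)=0.$$
Thus $\delta(\cO_V)=0$.
\end{proof}

\section{Generating series for characteristic classes}\label{classes}

In this section, we read off (\ref{loc}) from Proposition \ref{key} in each setting, and then deduce Theorem \ref{main}.

\subsection{Chern and Hirzebruch classes}
We first recall the definitions, following \cite{CMSS}. For an equivariant constructible complex $\cF$, the class $c_*(\cF;g)$ is the MacPherson class of the constructible function
$$x\longmapsto\sum_i(-1)^i\tr\big(g\mid H^i(\cF_x)\big)\qquad(x\in X^g).$$

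Let $\cM$ be an equivariant complex of mixed Hodge modules on $X$, and choose an equivariant closed embedding of $X$ in a smooth variety $M$ with tangent sheaf $\Theta_M$. Then $\cM$ has an underlying complex $(\cN,F)$ of filtered right $\cD_M$-modules. Its graded de Rham complex is the Koszul complex
$$K(\cM):=\Gr^F\cN\otimes_{\cO_M}\Lambda^\bullet\Theta_M$$
for the action of $\Theta_M=\Gr^F_1\cD_M$ on $\Gr^F\cN$. Here $\Theta_M$ has cohomological degree $-1$ and $F$-degree $1$. Let $K(\cM)_p=\Gr^F_{-p}DR(\cM)$ be the part of $F$-degree $-p$. It is a bounded complex of coherent $\cO_X$-modules (see \cite[Lem.~3.2.6]{Sa} and \cite[1.8]{MSS}), and it is acyclic for all but finitely many $p$. By definition,
\begin{equation}\label{Ty}
T_{-y*}(\cM;g)=\sum_p td_*\big(K(\cM)_p;g\big)\cdot y^p .
\end{equation}
The motivic class of $f:Y\to X$ is $T_{-y*}(f_!\bQ^H_Y;g)$, where $\bQ_Y^H$ is the constant Hodge module complex.

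\begin{cor}\label{all}
Formula {\rm(\ref{loc})} holds in each of the settings {\rm(1)--(4)}.
\end{cor}

\begin{proof}
(1) Apply Proposition \ref{key} to $\cF$, placed in grade $0$.

(2) Let $z\in Z$, and view $E=H^*(\cF_z)$ as a complex with zero differential. The stalk cohomology of $\cF^{\boxtimes r}$ at $(z,\dots,z)$ is $E^{\otimes r}$. By Proposition \ref{key} for a point, the alternating trace of $\sigma_r$ on it is the Euler characteristic of $E$. So the two sides of (\ref{loc}) are the MacPherson classes of the same function.

(3) Write $\cM$ for $\cF$. Embed $Z$ as a closed subvariety of a smooth variety $M$, and let $(\cN,F)$ underlie $\cM$. By construction \cite[1.3, 1.7, Thm.~1.9]{MSS}, the complex underlying $\cM^{\boxtimes r}$ on $M^r$ is $\cN^{\boxtimes r}$, with the product filtration and the permutation action. We have $\Sigma_r$-equivariant isomorphisms
$$(\Gr^F\cN)^{\boxtimes r}\simeq\Gr^F(\cN^{\boxtimes r}),\qquad
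(\Lambda^\bullet\Theta_M)^{\boxtimes r}\simeq\Lambda^\bullet\Theta_{M^r}.$$
The first comes from the exactness of $\boxtimes$. The second is the wedge product, which is equivariant because it is graded commutative. Tensoring them, and regrouping the factors by the Koszul sign rule, we get an equivariant isomorphism
$$K(\cM)^{\boxtimes r}\simeq K(\cM^{\boxtimes r})$$
which preserves grades. It respects the differentials, since the Koszul differential for $\Theta_{M^r}=\bigoplus_i pr_i^*\Theta_M$ is the sum of those for the summands. (This isomorphism is the graded form of \cite[Prop.~1.5, Rem.~1.6(ii)]{MSS}.)

Let $A\subset K(\cM)$ be the sum of the finitely many $K(\cM)_p$ which are not acyclic. Then $A$ is a graded complex on $Z$, and $A^{\boxtimes r}\to K(\cM)^{\boxtimes r}$ is an equivariant quasi-isomorphism in each grade. By (\ref{Ty}) and Proposition \ref{key},
$$T_{-y*}(\cM^{\boxtimes r};\sigma_r)=\tau_r(A)=\Psi_r\tau_1(A)=\Psi_rT_{-y*}(\cM).$$

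(4) For $f:Y\to Z$, the K\"unneth isomorphism $(f_!\bQ^H_Y)^{\boxtimes r}\simeq(f^r)_!\bQ^H_{Y^r}$ is $\Sigma_r$-equivariant \cite[1.10, 1.12]{MSS}. So this is case (3) for $\cM=f_!\bQ^H_Y$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Put $b_r:=\Psi_r\,cl_*(\cF)$. We compare the components of the two sides of (\ref{series}) at $\sigma\in\Sigma_n$. Both sides are invariant under conjugation, so we may assume that
$$\sigma=(\sigma_{r_1},\dots,\sigma_{r_k})\in\Sigma_{r_1}\times\dots\times\Sigma_{r_k}.$$
As an equivariant object for this subgroup, $\cF^{\boxtimes n}$ is $\cF^{\boxtimes r_1}\boxtimes\dots\boxtimes\cF^{\boxtimes r_k}$. Hence (\ref{cross}) and Corollary \ref{all} give
$$cl_*(\cF^{\boxtimes n};\sigma)=b_{r_1}\boxtimes\dots\boxtimes b_{r_k}.$$
By Lemma \ref{exp}, this is also the component at $\sigma$ of the right-hand side of (\ref{series}). For $\sigma=id$ it equals $b_1^{\boxtimes n}$, so the last assertion of the theorem is Lemma \ref{exp} for the sequence $(b_1,0,0,\dots)$. \qed

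\end{document}
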